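\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}

\begin{document}

\begin{center}
{\Large\textbf{On the description of singular pairs of compatible flat metrics: submanifolds with flat normal bundle and flag manifolds}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction. Basic definitions}

The subject of this paper is the local description of pairs of compatible flat metrics whose eigenvalues may coincide. For distinct eigenvalues, Mokhov \cite{M1} reduced the problem to an integrable reduction of the Lam\'e equations. That reduction starts from coordinates in which both metrics are diagonal. We show that for multiple eigenvalues such coordinates need not exist, even for Riemannian metrics, and we find what replaces them. There are three main results.

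\begin{enumerate}
\item A pair of any signature and any Jordan type is equivalent, near any point, to a collection of independent data, one for each eigenvalue. The pair is recovered from these data by a linear integral equation (Theorem \ref{glue}).

\item For Riemannian pairs with arbitrary constant multiplicities, the data are curves and submanifolds with flat normal bundle, subject to one orthogonality condition (Theorem \ref{riem}). Every submanifold with flat normal bundle occurs. In particular, singular pairs in dimension $N$ can contain an arbitrary function of $N-2$ variables.

\item We determine the nondiagonalizable parts of a strictly hyperbolic Riemannian pair. Each of them is either a hypersurface or, up to rescaling of the frame, the flag manifold of a split simple Lie algebra of rank at least three (Theorem \ref{pairs}).
\end{enumerate}

The third result follows from a structure theorem for commuting Codazzi tensors (Theorem \ref{struct}). That theorem applies equally to submanifolds with flat normal bundle and to nondiagonalizable Hamiltonian systems of hydrodynamic type.

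Two limitations should be stated. For nontrivial Jordan blocks we obtain a reduction to one eigenvalue, but no classification. When several parts belong to the same eigenvalue, their coupling is left in the form of the Gauss--Codazzi equations of the corresponding submanifold.

All objects are real and $C^\infty$, and all statements are local.

\begin{Def}
Contravariant flat metrics $g_1,g_2$ are compatible if every nondegenerate linear combination of them is flat and its symbols $\Gamma^{ij}_k$ depend linearly on the coefficients. The affinor of the pair is $L=g_1g_2^{-1}$. The pair is singular if $L$ has a multiple eigenvalue, and Riemannian if $g_2$ is positive definite.
\end{Def}

Since $g_1$ can be replaced by $g_1-\lambda g_2$, we allow it to be degenerate.

\begin{Def}
A Codazzi tensor on a Riemannian manifold is a field of self-adjoint operators $A$ with $(\nabla_vA)w=(\nabla_wA)v$. A Codazzi family is a finite-dimensional space $\mathfrak a$ of commuting Codazzi tensors that contains the identity. It is simple if the common eigenspaces are one-dimensional.
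\end{Def}

A simple family has an orthonormal eigenframe $e_1,\dots,e_n$. Three distinct indices form a \emph{triad} if $\la[e_j,e_k],e_i\ra\ne0$; by (\ref{rel}) below, their order is immaterial. The \emph{blocks} are the classes of the smallest equivalence relation under which the members of each triad are equivalent. Thus diagonalizing coordinates exist exactly when all blocks have one element.

\begin{Def}
Let $\mathfrak g$ be a split real simple Lie algebra, with split Cartan subalgebra $\mathfrak h$, positive roots $\Delta_+$ and Chevalley generators $E_{\pm\alpha}$. Let $\mathcal K$ be the maximal compact subgroup of its adjoint group. The flag coframe $\sigma^\alpha$, $\alpha\in\Delta_+$, is the left-invariant coframe on $\mathcal K$ dual to the unit vectors proportional to $E_\alpha-E_{-\alpha}$.
\end{Def}

The group $\mathcal K$ is a finite covering of the real flag manifold of $\mathfrak g$.

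\section{Singular pairs and Codazzi tensors (a brief survey)}

By the Dubrovin--Novikov theorem \cite{DN}, compatible flat metrics are the same thing as compatible nondegenerate Poisson brackets of hydrodynamic type. Nonsingular pairs were studied by Ferapontov \cite{F1} and Mokhov \cite{M1,M2}. The integration in \cite{M1} uses Zakharov's dressing method \cite{Z}.

The results on singular pairs known to us concern special classes, such as linear pencils \cite{BN}, two-component pairs, and pairs assumed to be diagonal; see the survey \cite{M3}. The absence of a normal form for singular pairs is pointed out in \cite{DLS} as an obstacle in deformation theory.

Using flat coordinates of $g_2$, we work near the origin of a vector space $V$ with scalar product $\la\ ,\ \ra$. The star denotes the adjoint operator.

\begin{teo}[Dubrovin \cite{D}; see also \cite{M1}]\label{dub}
The metric $g_1$ is compatible with $g_2$ if and only if there is a vector field $h$ such that the operators defined by
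$$R\xi=\operatorname{grad}\la\xi,h\ra,\qquad A^\xi=\operatorname{Hess}\la\xi,h\ra,\qquad \xi\in V,$$
satisfy
\begin{equation}\label{basic}
L=R+R^*,\qquad [A^\xi,A^{\xi'}]=0,\qquad [A^\xi,L]=0 .
\end{equation}
\end{teo}

Put $L_0=L(0)$. The field $h$ is defined up to a Killing field, so $R$ is unique if we require $R(0)=L_0/2$.

For a Riemannian pair, the tensors $1$, $A^\xi$ and $\operatorname{Hess}\la x,h\ra=L+A^x$ span a Codazzi family. We call the pair \emph{strictly hyperbolic} if this family is simple. This is weaker than being nonsingular.

Let $V=V_1\oplus\dots\oplus V_s$ be the decomposition into root subspaces of $L_0$, with complex conjugate eigenvalues grouped together. The affinor of a compatible pair has zero Nijenhuis tensor \cite{F1,M2}. The splitting theorem for such affinors gives the following.

\begin{teo}[{see \cite[Theorem 3.1]{BKM}}]\label{split}
There are coordinates $y=(y_1,\dots,y_s)$, where $y_a$ is a group of $\dim V_a$ variables with coordinate directions spanning $V_a$ at the origin, in which $L=L_1(y_1)\oplus\dots\oplus L_s(y_s)$.
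\end{teo}

The submanifolds $S_a=\{y_b=0,\ b\ne a\}$ will be called the \emph{leaves} of the pair through the origin.

Submanifolds with flat normal bundle describe Ferapontov's nonlocal brackets \cite{F2}. They are expressed through functions with commuting Hessians in \cite{DFT}. Ferapontov \cite{F3} discovered that isoparametric hypersurfaces give integrable nondiagonalizable systems of hydrodynamic type, related to the $N$-wave equations. Theorem \ref{struct} shows that isoparametric geometry is forced in this problem. Its proof uses two published results.

\begin{teo}[Derdzi\'nski, Shen \cite{DS}]\label{ds}
If a Codazzi tensor has simple spectrum, the bivectors $e_i\wedge e_j$ formed from its eigenvectors are eigenvectors of the curvature operator.
\end{teo}

A Euclidean submanifold is \emph{isoparametric} if its normal bundle is flat and its principal normals are parallel. It is full if these normals span the normal space. It is irreducible if they do not split into two mutually orthogonal sets.

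\begin{teo}[Terng \cite{T}, Thorbergsson \cite{Th}; see \cite{BCO}]\label{thor}
A full irreducible isoparametric submanifold of codimension $r\ge3$ with nonzero principal normals is an open part of a principal orbit of the isotropy representation of an irreducible symmetric space of rank $r$.
\end{teo}

If all multiplicities are equal to one, the symmetric space is that of a split algebra $\mathfrak g$. The orbit through $z_0\in\mathfrak h$ then has the principal coframe $\alpha(z_0)\sigma^\alpha$ and the principal normals $-\alpha/\alpha(z_0)$.

\section{Equations for arbitrary pairs and the method of superposition}

In this section the signature and the operator $L_0$ are arbitrary.

\begin{Def}
A partial pencil of type $a$ is a germ at $0$ of a submanifold $S\subset V$ with $T_0S=V_a$, together with a map $R:S\to\operatorname{End}V$, $R(0)=L_0/2$, having the following property. The operators
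$$L=R+R^*,\qquad A^\xi:v\mapsto(\pa_vR)\xi\quad(\xi\in V)$$
map $TS$ to itself, and on $TS$ they are self-adjoint and commute.
\end{Def}

\begin{teo}\label{glue}
Restriction to the leaves is a bijection between germs of compatible pairs with $g_2=\la\ ,\ \ra$, $L(0)=L_0$, and arbitrary collections $S_1,\dots,S_s$ of partial pencils of types $1,\dots,s$. The inverse map is given by (\ref{int}) and (\ref{rec}).
\end{teo}

The statement is modelled on the gluing of geodesically equivalent metrics by Bolsinov and Matveev \cite{BM}. The idea of combining characteristic data through a Riemann--Hilbert problem is that of Krichever's nonlinear d'Alembert formula \cite{K}.

Put $G=(\lambda-L)^{-1}$, and let $X=(R\,|\,x)$ be the $N\times(N+1)$ matrix formed by $R$ and the position vector. Consider the system
\begin{equation}\label{lax}
d\Psi=\begin{pmatrix}G\,dX\\0\end{pmatrix}\Psi,\qquad \Psi|_{x=0}=1 .
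\end{equation}
Since $dG=G(dR+dR^*)G$, its compatibility condition is
\begin{equation}\label{zc}
dR^*\wedge G\,dX=0 .
\end{equation}
This says that $\la A^\xi v,Gw\ra$ and $\la A^\xi v,GA^{\xi'}w\ra$ are symmetric in $v,w$. Expand in $\lambda^{-1}$. On an open subset of $V$, condition (\ref{zc}) for all $\lambda$ then means that every $R\xi$ is a gradient and that (\ref{basic}) holds. Condition (\ref{zc}) also holds on every partial pencil.

Let $D_a$ be a small disc around the eigenvalue of $L_0$ on $V_a$, or a pair of conjugate discs. On $S_a$ the form $dX$ takes values in $TS_a$. Hence the solution $\Psi_a(y_a,\lambda)$ of (\ref{lax}) on $S_a$ is holomorphic outside $D_a$ and near $\pa D_a$, and equals $1$ at $\lambda=\infty$. Denote its upper left $N\times N$ block by $\Phi_a$, and the operator $R+R^*$ on $S_a$ by $L^{(a)}$. Differentiation along $S_a$ shows that
\begin{equation}\label{orth}
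\Phi_a^*(\lambda-L^{(a)})\Phi_a=\lambda-L_0 .
\end{equation}

We pose the following problem for $y\in S_1\times\dots\times S_s$.

\medskip\noindent
(RH) Find an invertible matrix $\Psi(y,\lambda)$, holomorphic outside $\bigcup D_a$ and equal to $1$ at infinity, such that each $\Theta_a=\Psi\Psi_a^{-1}$ extends holomorphically and invertibly to $D_a$.

\medskip\noindent
It is solved by the linear equation
\begin{equation}\label{int}
\Psi(\lambda)=1+\sum_a\frac1{2\pi i}\oint_{\pa D_a}
\frac{\Psi(\mu)\bigl(1-\Psi_a(y_a,\mu)^{-1}\bigr)}{\lambda-\mu}\,d\mu .
\end{equation}
For small $y$ the integral operator is a contraction. So a solution exists, is close to $1$, and is smooth in $y$. By Liouville's theorem it is unique. Uniqueness implies that it is real for real $\lambda$ and has the last row $(0,\dots,0,1)$. Define $R(y)$ and $x(y)$ by
\begin{equation}\label{rec}
\Psi=1+\frac1\lambda\begin{pmatrix}R-L_0/2&x\\0&0\end{pmatrix}+O(\lambda^{-2}),
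\end{equation}
and put $L=R+R^*$. On the $a$th factor we have $\Psi=\Psi_a$, so $R$ and $x$ restrict to the given data. In particular, $y\mapsto x$ is a local diffeomorphism.

Let $\Phi$ and $Z_a$ be the upper left blocks of $\Psi$ and $\Theta_a$. By (\ref{orth}), on $\pa D_a$,
\begin{equation}\label{met}
(\Phi^*)^{-1}(\lambda-L_0)\Phi^{-1}=(Z_a^*)^{-1}(\lambda-L^{(a)})Z_a^{-1}.
\end{equation}
Hence the left-hand side is entire. Its expansion at infinity shows that it equals $\lambda-L$.

Let $\mathcal B$ consist of the first $N$ rows of $d\Psi\,\Psi^{-1}$. Up to terms holomorphic in $D_a$, it equals
$$Z_a(\lambda-L^{(a)})^{-1}dX_a\,\Theta_a^{-1}.$$
By (\ref{met}), the form $(\lambda-L)\mathcal B$ is therefore holomorphic in every $D_a$. It tends to $dX$ at infinity, so it equals $dX$. Thus $\Psi$ satisfies (\ref{lax}), condition (\ref{zc}) holds, and we have obtained a compatible pair. The bundle $TS_a$ is $L$-invariant and equals $V_a$ at the origin, so $S_a$ is a leaf of this pair.

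Conversely, take any compatible pair. The operators $A^\xi$ commute with $L$, so they preserve the splitting of Theorem \ref{split}. Hence the leaves are partial pencils. For the same reason, the coefficients of (\ref{lax}) in the directions $y_b$, $b\ne a$, are holomorphic in $D_a$. Integrating (\ref{lax}) first along $S_a$ and then in these directions, we see that its solution solves (RH). By uniqueness, the pair is given by (\ref{rec}). Theorem \ref{glue} is proved.

\section{Riemannian pairs of compatible flat metrics}

For a submanifold $S$ we write $\II$ for the second fundamental form and $W_\nu$ for the shape operators. If the normal bundle is flat, then at each point there is an orthonormal basis with $\II(e_i,e_j)=\delta_{ij}\nu_i$. The $\nu_i$ are the principal normals.

The multiplicities of the eigenvalues of a Riemannian pair are locally constant on an open dense set. On this set the next theorem describes all such pairs.

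\begin{teo}\label{riem}
Let $V$ be Euclidean, and let $\lambda_1,\dots,\lambda_s$ be the distinct eigenvalues of $L_0$. Germs of compatible pairs with $L(0)=L_0$ and constant multiplicities correspond bijectively to collections of the following independent data.
\begin{enumerate}
\item If $\dim V_a=1$: an arbitrary curve tangent to $V_a$ at $0$, and an arbitrary function $f$ on it with $f(0)=\lambda_a$.
\item If $\dim V_a\ge2$: a submanifold tangent to $V_a$ at $0$, with flat normal bundle, such that
\begin{equation}\label{iso}
\la B\nu_i,\nu_j\ra=0,\qquad i\ne j .
\end{equation}
Here $B$ is the parallel endomorphism of the normal bundle equal to $\lambda_a-L_0$ at the origin.
\end{enumerate}
In the second case the eigenvalue is constant.
\end{teo}

By Theorems \ref{split} and \ref{glue}, we have to describe the partial pencils with $L|_{TS}=f\cdot1$. Let $L'$ be the restriction of $L$ to the normal bundle, and put $B=f-L'$. This operator is invertible. For tangent $v,w$ and normal $\nu$, the Gauss and Weingarten formulas give
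$$(\pa_vL)w=v(f)w+B\,\II(v,w),\qquad
(\pa_vL)\nu=W_{B\nu}v+(\nabla^\perp_vL')\nu .$$
On the other hand,
$$\la(\pa_vL)\xi,\xi'\ra=\la A^\xi v,\xi'\ra+\la A^{\xi'}v,\xi\ra ,$$
where each $A^\xi$ is a self-adjoint operator on $TS$. Put $\zeta=\operatorname{grad}f$. Comparing these expressions, we obtain the equivalent conditions
\begin{equation}\label{A}
\nabla^\perp L'=0,\qquad A^\nu=W_{B\nu},\qquad
2A^wv=v(f)w+\la w,v\ra\zeta-w(f)v .
\end{equation}
Thus $S$ and $f$ determine $L$ and all $A^\xi$. They define a partial pencil if and only if the $A^\xi$ commute and the $V$-valued forms $v\mapsto A^\xi v$ are closed. For a curve both conditions are empty.

Let $\dim S\ge2$, and take a nonzero tangent vector $w\perp\zeta$. By (\ref{A}),
$$2A^\zeta\zeta=|\zeta|^2\zeta,\qquad 2A^\zeta w=-|\zeta|^2w,\qquad 2A^w\zeta=|\zeta|^2w .$$
So $[A^\zeta,A^w]=0$ forces $\zeta=0$. Then $B$ is parallel and $A^\xi=W_{B\xi^\perp}$. These operators commute exactly when the normal bundle is flat.

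In that case the exterior derivative of $v\mapsto A^\xi v$ has no normal component. We have $\nabla^\perp_v\xi^\perp=-\II(v,\xi^\top)$. Hence, by the Codazzi equation, the tangential component is
$$W_{B\II(w,\xi^\top)}v-W_{B\II(v,\xi^\top)}w .$$
In a principal basis, its vanishing for all $\xi$ is precisely (\ref{iso}). Theorem \ref{riem} is proved.

\begin{cor}\label{all}
Every submanifold $S^n\subset\R^{n+k}$ with flat normal bundle is a leaf of a Riemannian pair in dimension $n+2k$ whose other eigenvalues are simple.
\end{cor}

Indeed, let $\mathbf n_1,\dots,\mathbf n_k$ be parallel orthonormal normals of $S$. Let $\mathbf n'_1,\dots,\mathbf n'_k$ be an orthonormal basis of an additional $\R^k$. Put
$$f=0,\qquad B\mathbf n_j=j\,\mathbf n'_j,\qquad B\mathbf n'_j=j\,\mathbf n_j .$$
The principal normals lie in the span of the $\mathbf n_j$, so (\ref{iso}) holds. The other eigenvalues are $\pm1,\dots,\pm k$ at the origin, and we choose arbitrary curves and functions for them.

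\begin{cor}
For $N\ge5$ there are Riemannian pairs of compatible flat metrics that are not simultaneously diagonal in any coordinates. They contain an arbitrary function of $N-2$ variables.
\end{cor}

Take for $S$ a hypersurface of dimension $N-2$ with distinct principal curvatures whose principal frame has a triad. This is an open condition. For $N=5$ an example is the graph of
$$\tfrac12(x_1^2+2x_2^2+3x_3^2)+x_1x_2x_3 ,$$
and further squares can be added for larger $N$. If both metrics were diagonal, $S$ would be a coordinate submanifold of an orthogonal coordinate system. By Dupin's theorem the coordinate lines on $S$ would be lines of curvature, and there would be no triads.

\section{Commuting Codazzi tensors and flag manifolds}

\begin{teo}\label{struct}
Let $\mathfrak a$ be a simple Codazzi family on a Riemannian manifold $M$. Near every point of an open dense set, $M$ is a product of manifolds whose tangent distributions are spanned by the blocks. Each integral manifold $S$ of a block is of one of the following types.
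\begin{enumerate}
\item[(a)] $S$ is a curve.
\item[(b)] On $S$, all tensors of $\mathfrak a$ and all shape operators in parallel normal directions are constant linear combinations of the identity and one Codazzi tensor. If $M$ is Euclidean, $S$ is a hypersurface in a round sphere or in an affine subspace.
\item[(c)] $S$ is locally identified with the group $\mathcal K$ of a split simple Lie algebra of rank $r\ge3$. The orthonormal eigencoframe is $\alpha(z)\sigma^\alpha$, $\alpha\in\Delta_+$, for some map $z:S\to\mathfrak h$. The Codazzi tensors on $S$ that are diagonal in this frame form a space of dimension at most $r$. The eigenvalues of each of them have the form $\alpha(v)/\alpha(z)$ with $v:S\to\mathfrak h$, and each eigenvalue is constant along its own eigendirection.
\end{enumerate}
\end{teo}

The proof occupies the rest of this section.

\paragraph{The structure equations.}
Let $\om^i$ be the coframe dual to $e_i$, and write $\nabla e_i=\sum_j\om_{ij}e_j$. By Theorem \ref{ds},
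\begin{equation}\label{str}
d\om^i=\sum_j\om_{ij}\wedge\om^j,\qquad
\Omega_{ij}:=d\om_{ij}-\sum_m\om_{im}\wedge\om_{mj}\in C^\infty\cdot\,\om^i\wedge\om^j .
\end{equation}
Write
$$\om_{ij}=\Gamma_{ij}\om^i-\Gamma_{ji}\om^j+\tilde\om_{ij},\qquad
\tilde\om_{ij}=\sum_{k\ne i,j}c_{ijk}\om^k .$$
Regard the $i$th eigenvalue as a vector $\ka_i\in\mathfrak a^*$. These vectors are distinct and take the value $1$ on the identity. So they are points of an affine space. The Codazzi equations read
\begin{equation}\label{cod}
e_j(\ka_i)=\Gamma_{ij}(\ka_i-\ka_j),\qquad i\ne j,
\end{equation}
\begin{equation}\label{rel}
(\ka_i-\ka_j)c_{ijk}\ \text{ is totally symmetric in distinct } i,j,k .
\end{equation}
Since $\la[e_j,e_k],e_i\ra=c_{ijk}-c_{ikj}$, the triads are exactly the triples with $c_{ijk}\ne0$. The three points of a triad are collinear. Their unique linear relation is
\begin{equation}\label{tri}
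(w_i-w_j)c_{ijk}=(w_i-w_k)c_{ikj},
\end{equation}
satisfied by $w=\ka$, and all three of its coefficients are nonzero. Let $U_x\subset\R^n$ be the space of vectors $w$ satisfying (\ref{tri}) at $x$ for all triads. It contains $\mathbf 1=(1,\dots,1)$.

We pass to the open dense set where the set of triads is locally constant. The orthogonal complement of each block is integrable, which gives the product decomposition.

Let $S$ be an integral manifold of a block with more than one element. Its shape operators are diagonal, with principal normals $\sum_p\Gamma_{ip}e_p$, where $p$ runs over the indices outside the block. By (\ref{str}) and the Ricci and Codazzi equations, its normal bundle is flat and its shape operators in parallel directions are Codazzi tensors. We add them to $\mathfrak a|_S$. Shrinking the open dense set, we may assume that the collinearity relations among the resulting points $\ka_i$ are locally constant. From now on we work on $S$, where all indices form one block.

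Suppose that all $\ka_i$ are collinear. Given $j$, choose two other indices. By (\ref{cod}), their points move within the common line when differentiated along $e_j$. Hence the line is constant, and we have case (b). In Euclidean space, the parallel normals with scalar shape operator then form a subspace of codimension at most one. The usual reduction of codimension gives the sphere or affine subspace.

It remains to treat the case when the $\ka_i$ are not all collinear.

\begin{lem}\label{pasch}
Let $\{j,k,l\}$ and $\{j,p,q\}$ be triads on different lines. Then, after possibly interchanging $p$ and $q$, there is an index $m$ such that $\{k,p,m\}$ and $\{l,q,m\}$ are triads. Moreover, every index belongs to triads on two different lines.
\end{lem}

No three of $k,l,p,q$ form a triad, and the two lines meet only at $\ka_j$. Therefore
$$0=\Omega_{kl}(e_p,e_q)=-c_{klj}\la[e_p,e_q],e_j\ra
-\sum_{m\ne k,l,p,q}(c_{kmp}c_{mlq}-c_{kmq}c_{mlp}).$$
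The first term is nonzero, which proves the first assertion.

The block is connected and does not lie on one line. So some index belongs to triads on two different lines. By the first assertion, this property passes to the other members of every triad containing that index. Hence it holds for all indices.

\begin{lem}\label{ext}
Fix $j$. Suppose that numbers $w_i$, $i\ne j$, satisfy the relations of all triads whose lines do not pass through $\ka_j$. Then there is a unique $w_j$ such that $w\in U_x$.
\end{lem}

The four triads of Lemma \ref{pasch} form a complete quadrilateral in a plane. Any three of their relations imply that $w$ is the restriction of an affine function on this plane. So they imply the fourth relation.

Consider a triad that does not contain $j$ but whose line passes through $\ka_j$. By Lemma \ref{pasch} it is a side of such a quadrilateral. The other three sides meet its line only in its own three points, so they avoid $\ka_j$. Hence its relation holds.

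Each triad containing $j$ prescribes a value of $w_j$. Take two such triads on different lines and complete them to a quadrilateral. The other two sides avoid $\ka_j$, so the two prescribed values agree. Two such triads on the same line can both be compared with a triad on another line. The lemma is proved.

\paragraph{Weak nonlinearity and rescaling of the frame.}
By (\ref{cod}), the line of a triad $\{j,k,l\}$ is stationary along $e_j$. There are two such lines through $\ka_j$, so
\begin{equation}\label{dup}
e_j(\ka_j)=0 .
\end{equation}
The same argument applies after any diagonal Codazzi tensor is added to the family.

Let $\sum\mu_i\ka_i=0$ be the relation of a triad whose line avoids $\ka_j$. Differentiating along $e_j$ gives
$$\sum\bigl(e_j(\mu_i)+\mu_i\Gamma_{ij}\bigr)\ka_i=\Bigl(\sum\mu_i\Gamma_{ij}\Bigr)\ka_j ,$$
so $\sum\mu_i\Gamma_{ij}=0$. By Lemma \ref{ext} we can define $\Gamma_{jj}$ so that $(\Gamma_{ij})_i\in U_x$. Put $\gamma_i=\sum_j\Gamma_{ij}\om^j$, including the term $j=i$. Equations (\ref{cod}) and (\ref{dup}) become
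\begin{equation}\label{pf}
d\ka_i=\gamma_i\ka_i-\sum_j\Gamma_{ij}\ka_j\om^j .
\end{equation}
Now differentiate the relation of an arbitrary triad. We get $\sum(d\mu_i+\mu_i\gamma_i)\ka_i=0$. Since the relation is unique,
\begin{equation}\label{same}
\gamma_i+d\log|\mu_i|\ \text{ is the same for the three members of the triad.}
\end{equation}
By connectedness, $\varpi=d\gamma_i$ does not depend on $i$.

We claim that $\varpi=0$. We have
$$d\om^i=\om^i\wedge\gamma_i+\beta^i,\qquad \beta^i=\sum_j\tilde\om_{ij}\wedge\om^j ,$$
and $\beta^i$ involves only the products $\om^k\wedge\om^l$ for which $\{i,k,l\}$ is a triad. Hence
$$\om^i\wedge\varpi=\beta^i\wedge\gamma_i+d\beta^i .$$
Given $p\ne q$, choose $\ka_i$ off the line through $\ka_p,\ka_q$, and evaluate on $(e_i,e_p,e_q)$. The form $\beta^i$ vanishes on any two of these vectors, and on any pair containing $e_i$. A nonzero term $\beta^i([e_i,e_p],e_q)$ would require $\{i,p,q\}$ to be a triad, or two triads $\{i,p,m\}$ and $\{i,q,m\}$. Either makes $\ka_i,\ka_p,\ka_q$ collinear. The same holds with $p$ and $q$ interchanged. So the right-hand side vanishes, and $\varpi(e_p,e_q)=0$.

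Fix a point $o\in S$, and put $U=U_o$. Write $\gamma_i=d\log\rho_i$ with $\rho_i(o)=1$. By (\ref{same}), the coefficients $\mu_i\rho_i$ of each relation are constant up to a common factor. Therefore
\begin{equation}\label{U}
U_x=\{(\rho_iv_i)_i:\ v\in U\}.
\end{equation}
Put $\theta^i=\rho_i\om^i$; then $d\theta^i=\rho_i\beta^i$. Relations (\ref{tri}) say that $w_i\beta^i=\sum_jw_j\tilde\om_{ij}\wedge\om^j$. Hence
\begin{equation}\label{new}
d(v_i\theta^i)=\sum_j\tilde\om_{ij}\wedge v_j\theta^j
\qquad\text{for every constant } v\in U .
\end{equation}
For $v=\mathbf 1$, this shows that $\tilde\om_{ij}$ is the Levi--Civita connection of the metric $\tilde g=\sum(\theta^i)^2$. For general $v$, it shows that $\operatorname{diag}(v_i)$ is a Codazzi tensor of $\tilde g$ with \emph{constant} eigenvalues.

Define $\alpha_i\in U^*$ by $\alpha_i(v)=v_i$. These vectors span $U^*$ and are pairwise nonproportional. Since the $\ka_i$ are not all collinear, $r=\dim U\ge3$.

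\paragraph{The curvature of the rescaled metric.}
By Theorem \ref{ds}, the curvature forms of $\tilde g$ are $-K_{il}\,\theta^i\wedge\theta^l$. The second Bianchi identity is
\begin{align*}
&dK_{il}\wedge\theta^i\wedge\theta^l+K_{il}\,(d\theta^i\wedge\theta^l-\theta^i\wedge d\theta^l)\\
&\qquad=\sum_{m\ne i,l}\bigl(K_{ml}\,\tilde\om_{im}\wedge\theta^m\wedge\theta^l
-K_{im}\,\theta^i\wedge\theta^m\wedge\tilde\om_{ml}\bigr).
\end{align*}
Its components $\theta^j\wedge\theta^k\wedge\theta^l$ with $j,k\ne i$ show that the numbers $K_{il}$, $i\ne l$, satisfy the relations defining $U$ for all triads not containing $l$. Lemma \ref{ext}, applied at $o$, then defines $K_{ll}$ so that every column of the symmetric matrix $(K_{il})$ belongs to $U$. Thus
$$K_{il}=P(\alpha_i,\alpha_l)$$
for a symmetric bilinear form $P$ on $U^*$.

The components $\theta^k\wedge\theta^i\wedge\theta^l$ give $e_k(K_{il})=0$ for distinct $i,k,l$. So for $l\ne k$, the $l$th column of $(e_kK_{il})$ has at most two nonzero entries. A vector of $U$ with this property is zero, because by Lemma \ref{pasch} every index lies in a triad avoiding any other given index. By symmetry, the $k$th column then vanishes as well. Hence $P$ is constant.

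\begin{lem}
The form $P$ is positive definite.
\end{lem}

We adapt the argument of Cartan and M\"unzner for hypersurfaces (see \cite{BCO}). Let $\tilde e_i$ be the frame dual to $\theta^i$, and choose $v\in U$ with distinct components. By (\ref{rel}) for $\tilde g$, the quantity $t_{ijk}=(v_i-v_j)\tilde\om_{ij}(\tilde e_k)$ is totally symmetric. It is nonzero exactly on triads. Evaluating the curvature form on $(\tilde e_i,\tilde e_j)$ gives
\begin{equation}\label{K}
K_{ij}=2\sum_{k\ne i,j}\frac{t_{ijk}^2}{(v_i-v_k)(v_j-v_k)},\qquad i\ne j .
\end{equation}
In particular, $K_{ij}=0$ unless $i$ and $j$ lie in a common triad.

Let $\Pi\subset U^*$ be the plane spanned by a triad. Fix $\alpha_i\in\Pi$, let $j,k$ run over the other indices in $\Pi$, and put $x_j=(v_j-v_i)^{-1}$. Symmetrizing (\ref{K}) in $j,k$, we find
\begin{equation}\label{cartan}
\sum_jK_{ij}x_j=0,\qquad \sum_jK_{ij}x_j^2=\sum_{j,k}t_{ijk}^2x_j^2x_k^2 .
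\end{equation}
Since $\alpha_j-\alpha_i$ is $v_j-v_i$ times a fixed vector, we have $K_{ij}=K_{ii}+b/x_j$ for some $b$. Let $n'\ge2$ be the number of indices $j$. Eliminating $b$ by the first identity, we turn the second sum into
$$K_{ii}\Bigl(\sum x_j^2-\frac1{n'}\Bigl(\sum x_j\Bigr)^2\Bigr).$$
The bracket is positive, and every $i$ belongs to some triad. Hence $K_{ii}>0$ for all $i$.

The first identity in (\ref{cartan}) can be written as
$$\sum_j\frac{P(\alpha_i,\alpha_j)}{\det(\alpha_i,\alpha_j)}=0 ,$$
and in this form it is unchanged by rescaling the vectors. Normalize them to unit length. If $P|_\Pi$ is indefinite, the identity becomes $\sum_j\coth(\phi_j-\phi_i)=0$ with distinct real $\phi_j$. If $P|_\Pi$ is degenerate, it becomes $\sum_j(\phi_j-\phi_i)^{-1}=0$. Both fail for the largest $\phi_i$.

So $P|_\Pi$ is positive definite, and the angles satisfy $\sum_j\cot(\phi_j-\phi_i)=0$. These are the critical point equations of $\sum\log|\sin(\phi_j-\phi_i)|$. For a fixed cyclic order this function is strictly concave modulo rotations. Therefore the lines $\R\alpha_j$ in $\Pi$ are equally spaced.

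It follows that the $P$-reflections in the $\alpha_i$ permute the finite spanning set $\{\pm\alpha_j/\sqrt{K_{jj}}\}$. They generate a finite group, which preserves a positive definite form $P'$. Comparing the fixed hyperplanes of the reflections gives $P(\alpha_i,\cdot)=\tau_iP'(\alpha_i,\cdot)$ with $\tau_i>0$. Moreover, $\tau_i=\tau_j$ whenever $K_{ij}\ne0$. In each triad at most one pair is orthogonal, so the graph of nonorthogonality is connected. Thus $P$ is a positive multiple of $P'$, and the lemma is proved.

\paragraph{Identification of the block.}
Take the trivial flat bundle with fibre $(U^*,P)$, and put $\II(\tilde e_i,\tilde e_j)=\delta_{ij}\alpha_i$. The Gauss equation is $K_{ij}=P(\alpha_i,\alpha_j)$, the Codazzi equation is (\ref{new}), and the Ricci equation is trivial. So $(S,\tilde g)$ is locally an isoparametric submanifold of Euclidean space. It is full and irreducible, has codimension $r\ge3$, and has distinct nonzero principal normals.

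By Theorem \ref{thor}, it is part of a principal orbit of a split algebra. We may therefore identify $U$ with $\mathfrak h$ so that
$$\theta^i=\alpha(z_0)\sigma^\alpha,\qquad \alpha_i=\alpha/\alpha(z_0).$$
Since $\mathbf 1\in U_x$, formula (\ref{U}) gives $1/\rho_i=\alpha_i(z)$ for a map $z:S\to\mathfrak h$. Hence $\om^i=\alpha(z)\sigma^\alpha$.

The eigenvalues of any diagonal Codazzi tensor form a vector of $U_x$. By (\ref{U}) they equal $\alpha(v)/\alpha(z)$. They satisfy (\ref{dup}) and the linear system (\ref{pf}), so they are determined by their value in $U$ at the point $o$. This is case (c), and Theorem \ref{struct} is proved.

\section{Nondiagonalizable pairs and systems of hydrodynamic type}

\begin{teo}\label{pairs}
Near every point of an open dense set, a strictly hyperbolic Riemannian pair of compatible flat metrics has the block diagonal form
$$g_2=\bigoplus_Ig_I,\qquad g_1=\bigoplus_If_I\,g_I$$
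in suitable coordinates, with the following properties.
\begin{enumerate}
\item For a one-dimensional block, $f_I$ depends only on the coordinate of that block.
\item For any other block, $f_I$ is a constant, and it is neither the largest nor the smallest eigenvalue. The integral manifolds of the block are either hypersurfaces in round spheres or affine subspaces, or flag manifolds as in Theorem \ref{struct}(c).
\end{enumerate}
Every Euclidean hypersurface with distinct principal curvatures, and every flag manifold of a split simple algebra, occurs as a leaf of such a pair.
\end{teo}

Apply Theorem \ref{struct} to the Codazzi family of the pair. By Theorem \ref{split}, the orthogonal complement of each eigenspace of $L$ is integrable. If a triad were not contained in one eigenspace, one of its members would be alone in its eigenspace, and the corresponding component of the bracket would vanish. So $L$ is scalar on each block. Theorems \ref{split} and \ref{riem} give the stated dependence of $f_I$ on the coordinates.

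Let $\{i,j,k\}$ be a triad. On the leaf $S_a$ we have $A^\xi=W_{B\xi^\perp}$, so the principal normals $\nu_i,\nu_j,\nu_k$ are distinct. They satisfy (\ref{tri}), all of whose coefficients are nonzero. Multiplying this relation by $B\nu_i$ and using (\ref{iso}), we get $\la B\nu_i,\nu_i\ra=0$. The same holds for $j$ and $k$. Hence $B$ is indefinite, so there are eigenvalues on both sides of $f_I$.

The last assertion follows from Corollary \ref{all}. The pair constructed there is strictly hyperbolic whenever the principal normals of $S$ are distinct. Theorem \ref{pairs} is proved.

\begin{rem}\rm
The diagonal form of nonsingular pairs \cite{M1} is the case when all blocks are one-dimensional. By Theorem \ref{pairs}, it remains valid at generic points of every strictly hyperbolic Riemannian pair with $N\le4$. It also remains valid for every $N$ if only the extreme eigenvalues are multiple.
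\end{rem}

Finally, consider a Hamiltonian system
\begin{equation}\label{sys}
u^i_t=\Bigl(\frac{\pa H}{\pa u^i}\Bigr)_x,\qquad i=1,\dots,n ,
\end{equation}
where $\operatorname{Hess}H$ has simple spectrum. A function $F(u)$ is a conserved density if and only if $[\operatorname{Hess}F,\operatorname{Hess}H]=0$. The trivial densities are the linear combinations of $1$, $u^i$, $|u|^2$ and $H$. By Tsarev's theory \cite{Ts}, a diagonalizable system (\ref{sys}) has $n$ functions of one variable's worth of densities. The opposite case is described as follows.

\begin{cor}
Let $n\ge3$, and suppose that the eigenframe of (\ref{sys}) forms a single block. Suppose that the system has a conserved density which is not trivial on any open set. Then the system is weakly nonlinear, and near a generic point its eigendirections are those of the flag coframe of a split simple Lie algebra of rank $r\ge3$. In particular,
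$$n=|\Delta_+|\in\{6,9,10,12,15,16,20,\dots\},$$
and there are at most $n+r$ independent densities modulo constants.
\end{cor}

Indeed, apply Theorem \ref{struct} to the family spanned by $1$, $\operatorname{Hess}H$ and $\operatorname{Hess}F$. Cases (a) and (b) are excluded by the hypotheses, and case (c) gives all the assertions.

\end{document}
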